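# A short proof of the convergence criterion for realizations of Lie subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beauchard, Le Borgne and Marbach proved that a Lie algebra with a subalgebra of finite codimension can be realized by analytic vector fields exactly when its iterated brackets grow at most factorially modulo the subalgebra. They also proved that the explicit Blattner–Draisma realizations then converge. We give a short, self-contained proof of the full theorem. The explicit realization equals $A^{-1}S(g)$, where the matrix $A$ and the vector $S(g)$ are generating series of the brackets bounded by the hypothesis, so it converges by Cramer's rule. The converse follows from one majorant inequality. As a by-product, we show that the criterion need only be tested on brackets of the form $\operatorname{ad}_a^n g$.

## 1. The theorem

Let $\mathbb K=\mathbb R$ or $\mathbb C$. Let $\mathfrak g$ be a Lie algebra over $\mathbb K$, of any dimension, and let $\mathfrak h$ be a subalgebra of finite codimension $d$. We assume $d\ge1$, since the case $d=0$ is trivial. Let $\chi:\mathfrak g\to\mathfrak g/\mathfrak h$ be the quotient map.

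A *realization* of $(\mathfrak g,\mathfrak h)$ is a Lie algebra homomorphism $\sigma$ from $\mathfrak g$ to the formal vector fields in some finite number of variables, such that $\sigma(g)(0)=0$ if and only if $g\in\mathfrak h$. A series $\sum f_mx^m$ is *convergent* if $|f_m|\le C^{|m|+1}$ for some $C$. A realization is convergent if every component of every $\sigma(g)$ is convergent.

Choose $b_1,\dots,b_d\in\mathfrak g$ spanning a complement of $\mathfrak h$, and use their classes to identify $\mathfrak g/\mathfrak h$ with $\mathbb K^d$. In the enveloping algebra $U=U(\mathfrak g)$, put $\mathbf b^m=b_d^{m_d}\cdots b_1^{m_1}$. By the Poincaré–Birkhoff–Witt (PBW) theorem, the products $c\,\mathbf b^m$, with $c$ in a PBW basis of $U(\mathfrak h)$, form a basis of $U$. Let $\chi_i(u)$ be the coefficient of $b_i$ in $u\in U$. Then $\chi=(\chi_1,\dots,\chi_d):U\to\mathbb K^d$ extends the quotient map. The *Blattner–Draisma formula* is

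$$
\rho(g)=\sum_{i=1}^d\ \sum_{m\in\mathbb N^d}\frac{\chi_i(\mathbf b^m g)}{m!}\,x^m\,\partial_i .\tag{1}
$$

Consider the following condition, which does not depend on the norm chosen on $\mathfrak g/\mathfrak h$.

> **(G)** For every finite $F\subset\mathfrak g$ there is $C_F>0$ such that, for all $n\ge1$ and all $g_1,\dots,g_n\in F$,
> $$\big\|\chi([g_1,[\dots,[g_{n-1},g_n]\dots]])\big\|\le C_F^{\,n}\,(n-1)!\,.$$

**Theorem 1** (Beauchard–Le Borgne–Marbach [1, Theorem 1.8]). *The pair $(\mathfrak g,\mathfrak h)$ has a convergent realization if and only if (G) holds. In that case (1) is a convergent realization for every choice of $b_1,\dots,b_d$.*

### Previous work

Guillemin and Sternberg [5] proved that formal realizations always exist. Blattner [2] gave a proof using $U(\mathfrak g)$. Draisma [3, 4] extracted formula (1) from that proof and showed that it converges when $\dim\mathfrak g<\infty$.

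The only earlier proof of Theorem 1 that I know is the one in [1, §2]. After showing that (1) is a formal realization, it proceeds as follows.

- **Sufficiency** (results 2.1–2.4 there). Products in $U$ are reordered by an expansion indexed by subsets. An induction with binomial sums bounds $\chi_i(b_k\mathbf b^m)$. A second expansion then bounds $\chi_i(\mathbf b^m g)$.
- **Necessity** (2.5–2.9 there). A scale of analytic norms is introduced. Four lemmas estimate products, derivatives, compositions of vector fields and brackets, with a loss of radius at each differentiation.

### What is new

Section 2 proves all of Theorem 1, including the fact that (1) is a realization.

- One identity, (5) below, gives both the homomorphism property and the closed formula $\rho(g)=A^{-1}S(g)$.
- Sufficiency is read off from this formula. It needs no induction, no subset expansion and no estimate in $U$.
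- Necessity follows from one inequality, (6), with no scale of norms and no shrinking radii.

The proof uses two textbook facts: the PBW theorem, and the fact that convergent series form a ring in which every series with nonzero constant term is invertible.

Section 3, which is not needed for Theorem 1, shows that (G) is equivalent to a condition on two elements at a time. To my knowledge this is new.

The ingredients have earlier sources. For finite-dimensional $\mathfrak g$, computing such vector fields by adjoint exponentials and a matrix inversion is classical; see Wei and Norman [8] and Magazev, Mikheyev and Shirokov [6]. The series $E$ and the matrix $A$ below appear in [1, §2.1], where the closed formula is implicit, but they are used there only for formal statements. The main observation of this note is that they also settle convergence. The method of majorants is Cauchy's.

## 2. Proof of Theorem 1

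We write vector fields as columns of series and $Df$ for the Jacobian matrix of a column $f$, so that $[v,w]=Dw\,v-Dv\,w$. For a vector space $V$, we write $V[[x]]$ for the formal series in $x=(x_1,\dots,x_d)$ with coefficients in $V$. Linear maps act on series coefficientwise. In particular, $\chi$ is $\mathbb K[[x]]$-linear and commutes with each $\partial_j$.

### 2.1. The closed formula

First note that

$$
\chi(\mathfrak hU)=0.\tag{2}
$$

Indeed, for $h\in\mathfrak h$ and $c\in U(\mathfrak h)$, the product $hc$ is a combination of nonempty PBW monomials of $U(\mathfrak h)$. So $hc\,\mathbf b^m$ has no component along any $b_i$.

Put

$$
E=e^{x_db_d}\cdots e^{x_1b_1}=\sum_m\mathbf b^m\frac{x^m}{m!},
\qquad
T_j=e^{x_d\operatorname{ad}b_d}\cdots e^{x_j\operatorname{ad}b_j}.
$$

Thus $E\in U[[x]]$, and $T_j$ maps $\mathfrak g$ into $\mathfrak g[[x]]$. By definition, $\chi(E)=x$ and $\rho(g)=\chi(Eg)$. The usual formal identity $e^{tb}a=(e^{t\operatorname{ad}b}a)\,e^{tb}$ gives

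$$
Eg=(T_1g)\,E,\qquad \partial_jE=(T_jb_j)\,E.\tag{3}
$$

Let $S(g)=\chi(T_1g)$, and let $A$ be the $d\times d$ matrix whose $j$-th column is $\chi(T_jb_j)$. Since $A(0)=I$, the matrix $A$ is invertible over $\mathbb K[[x]]$.

**Lemma 2.** *The map $\rho$ is a realization of $(\mathfrak g,\mathfrak h)$, and $\rho(g)=A^{-1}S(g)$ for all $g\in\mathfrak g$.*

*Proof.* Fix $u\in U$, and let $B_u$ be the matrix whose $k$-th column is $\chi(b_kEu)$. For $Y\in\mathfrak g[[x]]$, the series $Y-\sum_k\chi_k(Y)b_k$ has its coefficients in $\mathfrak h$. By (2),

$$
\chi(YEu)=B_u\,\chi(Y).\tag{4}
$$

Take $Y=T_1g$, and then $Y=T_jb_j$. By (3), we get $\chi(Egu)=B_uS(g)$ and $D\chi(Eu)=B_uA$. Eliminating $B_u$ gives

$$
\chi(Egu)=D\chi(Eu)\;A^{-1}S(g).\tag{5}
$$

For $u=1$ we have $D\chi(E)=I$, so (5) says that $\rho(g)=A^{-1}S(g)$.

For $u=g'\in\mathfrak g$, (5) now says that $\chi(Egg')=D\rho(g')\,\rho(g)$. Exchanging $g$ and $g'$ and subtracting gives $\rho([g,g'])=[\rho(g),\rho(g')]$. Finally, $\rho(g)(0)=\chi(g)$ vanishes exactly when $g\in\mathfrak h$. ∎

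### 2.2. Sufficiency of (G)

Assume (G), and let $g\in\mathfrak g$. Expanding the exponentials gives

$$
S(g)=\sum_m\chi\big(\operatorname{ad}_{b_d}^{m_d}\cdots\operatorname{ad}_{b_1}^{m_1}g\big)\frac{x^m}{m!}.
$$

By (G) with $F=\{g,b_1,\dots,b_d\}$, the coefficient of $x^m$ has norm at most

$$
C_F^{|m|+1}\,\frac{|m|!}{m!}\le C_F^{|m|+1}d^{|m|}.
$$

So every $S(g)$ converges. The matrix $A$ converges too, because its $j$-th column is $S(b_j)$ with $x_1,\dots,x_{j-1}$ set to $0$. Since $\det A(0)=1$, Cramer's rule shows that $\rho(g)=A^{-1}S(g)$ converges.

### 2.3. Necessity of (G)

Let $\sigma$ be a convergent realization in any number of variables $y_1,\dots,y_N$. The linear map $g\mapsto\sigma(g)(0)$ has kernel $\mathfrak h$, so we may use the norm $\|\chi(g)\|=\|\sigma(g)(0)\|_\infty$ on $\mathfrak g/\mathfrak h$.

Write $f\ll p$ if $|f_m|\le p_m$ for all $m$. For a vector field, this is required of each component. Such inequalities between series can be added, multiplied and differentiated.

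Let $F\subset\mathfrak g$ be finite. By convergence there is $C\ge1$ such that $\sigma(g)\ll Cq$ for all $g\in F$, where

$$
q=\frac1{1-C(y_1+\dots+y_N)}=\sum_m C^{|m|}\frac{|m|!}{m!}\,y^m .
$$

We have $\partial_jq^k=kCq^{k+1}$. Hence, if $v\ll Cq$ and $w\ll Mq^k$, then

$$
[v,w]=\sum_{j=1}^N\big(v^j\partial_jw-w^j\partial_jv\big)\ \ll\ NC^2(k+1)\,M\,q^{k+2}.\tag{6}
$$

Put $C_F=2NC^2$. Induction on $n$, using (6) with $k=2n-1$, gives

$$
\sigma([g_1,[\dots,[g_{n-1},g_n]\dots]])\ \ll\ C_F^{\,n}\,(n-1)!\;q^{2n-1}
\qquad(g_1,\dots,g_n\in F).
$$

Since $q(0)=1$, comparing constant terms gives (G). This completes the proof of Theorem 1. ∎

**Remark.** The numbers $\chi_i(b_k\mathbf b^m)/m!$, which are bounded by induction in [1, Proposition 2.3], are the Taylor coefficients of the matrix $B_1$. That induction is replaced here by the equation $B_1A=I$, which is the derivative of $\chi(E)=x$.

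## 3. A by-product: two elements suffice

**Theorem 3.** *Condition (G) is equivalent to the following condition.*

> **(G′)** *For all $a\in\operatorname{span}(b_1,\dots,b_d)$ and $g\in\mathfrak g$ there is $C>0$ such that $\|\chi(\operatorname{ad}_a^ng)\|\le C^{n+1}n!$ for all $n\ge0$.*

No uniformity of $C$ in $a$ or $g$ is assumed.

*Proof.* Taking $F=\{a,g\}$ shows that (G) implies (G′). Conversely, assume (G′). By §2.3 it is enough to construct a convergent realization. We repeat §2.1 with a single exponential in place of the product.

*The realization.* Put $\xi=\sum_i x_ib_i$, and now let $E=e^\xi$. The standard formal identity $\partial_je^\xi=\int_0^1e^{t\xi}b_je^{(1-t)\xi}\,dt$ gives the analogue of (3):

$$
Eg=(e^{\operatorname{ad}\xi}g)\,E,\qquad
\partial_jE=Y_jE,\qquad
Y_j=\sum_{n\ge0}\frac{\operatorname{ad}_\xi^n b_j}{(n+1)!}.
$$

Redefine $S(g)=\chi(e^{\operatorname{ad}\xi}g)$, and let $A$ have columns $\chi(Y_j)$. Again $A(0)=I$. Set $\sigma(g)=A^{-1}S(g)$.

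The proof of (5) applies unchanged. It says that $\chi(Egu)$ is obtained by applying the derivation $\sigma(g)$ to each component of $\chi(Eu)$. With $\varphi=\chi(E)$, we therefore have

$$
\chi(Eg)=\sigma(g)\varphi,\qquad \chi(Egg')=\sigma(g)\sigma(g')\varphi .
$$

So the vector fields $\sigma([g,g'])$ and $[\sigma(g),\sigma(g')]$ agree on $\varphi$. They are equal, because $D\varphi(0)=I$ makes $D\varphi$ invertible. Also $\sigma(g)(0)=\chi(g)$. Thus $\sigma$ is a realization.

*Its convergence.* The $j$-th column of $A$ is obtained from $S(b_j)$ by dividing the terms of degree $n$ by $n+1$. By Cramer's rule, it remains to show that each series $S(g)=\sum c_mx^m$ converges.

The homogeneous part of degree $n$ of $S(g)$ is $P_n=\chi(\operatorname{ad}_\xi^ng)/n!$. So (G′) says that $S(g)$ converges on each line through $0$. That such a series converges goes back to Zorn [9] and Ree [7]. We include a proof.

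The closed sets

$$
Z_k=\{p\in\mathbb K^d:\ \|P_n(p)\|\le k^{n+1}\text{ for all }n\},\qquad k=1,2,\dots,
$$

cover $\mathbb K^d$. By Baire's theorem, some $Z_k$ contains a ball $\|p-p_0\|_\infty\le\varepsilon$ with $\varepsilon>0$.

Let $|m|=n\ge1$, and let $\Delta_i$ be the forward difference in $x_i$ with step $\varepsilon/n$. Since $P_n$ is homogeneous of degree $n$,

$$
(\Delta_1^{m_1}\cdots\Delta_d^{m_d}P_n)(p_0)=m!\,(\varepsilon/n)^n\,c_m .
$$

The left side is a signed sum of $2^n$ values of $P_n$ at points of the ball. Moreover, $n^n/m!=\prod_i n^{m_i}/m_i!\le e^{dn}$. Hence

$$
\|c_m\|\le k\,(2ke^d/\varepsilon)^n,
$$

and $S(g)$ converges. ∎
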